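# A short proof of the equivalence of awareness and unawareness structures with implicit knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belardinelli and Schipper showed that Fagin–Halpern awareness structures are modally equivalent to two kinds of Heifetz–Meier–Schipper unawareness structures, in a language with implicit knowledge, explicit knowledge and awareness. We give a short proof from the definitions. Four of the axioms on awareness amount to one identity. This identity shows that the two kinds of unawareness structure are the same objects, and one truth lemma then gives every direction of the equivalence. We also prove the accompanying completeness theorem, after making two necessary corrections to the printed axioms.

## 1. Introduction

### Previous results

Fagin and Halpern [4] model awareness by adding sets of formulas to a Kripke model (*FH models*). Heifetz, Meier and Schipper [7, 8] use a lattice of state spaces (*HMS models*). Halpern and Rêgo [6] proved the two equivalent for the language of explicit knowledge. Belardinelli and Rendsvig [3] related both to lattices of Kripke models, and left open the comparison with HMS models when implicit knowledge is added.

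Belardinelli and Schipper [1, 2] settled this question. They introduced *complemented* HMS models and *implicit knowledge-based* HMS models, and gave truth-preserving transformations between each of these classes and FH models. Their main theorem consists of Propositions 10, 11, 13 and Corollary 4 of [1], together with the assertions that the transformations produce models of the right kind. From it they deduce soundness and completeness of the Logic of Propositional Awareness (LPA), quoting earlier work for the FH case. I know of no other proof of their theorem. Kubono [9] later translated a fragment of a different awareness logic into their models.

### What is new

The theorem and the transformations are due to Belardinelli and Schipper. The contribution here is a simpler proof, which assumes no result from the papers above.

| Development in [1] | This paper |
|---|---|
| Eight lemmas on possibility correspondences (Lemmas 2–6, 8–10) | One identity for awareness, and a bijection between the two HMS classes (Lemmas 1 and 2) |
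| A calculus of operators on events, partly imported from [7] (Lemmas 1, 7; Propositions 4, 5, 9) | Not needed: the truth lemma itself shows that truth sets are events |
| Three separate truth-preservation results (Propositions 10, 11, 13) | One induction, with both knowledge operators handled by the same line (Lemma 3) |
| A separate invariance lemma for bounded morphisms (Lemma 11) | A consequence of Lemma 3 |

The proof also gives slightly more. It shows that one axiom on awareness is redundant, it covers arbitrary valuations, and it yields strong completeness.

The numbering and the comparison above refer to the extended abstract [1], as do the corrections in Section 5. The full version [2] describes the same route in its introduction. I have not compared its detailed proofs line by line, or checked whether it makes these corrections.

## 2. Definitions and statement

The definitions are those of [1], in shorter notation. Fix nonempty sets $\mathsf{At}$ of atoms and $I$ of agents, of any cardinality. Formulas are given by
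$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\ell_i\varphi\mid a_i\varphi\mid k_i\varphi .$$
The modalities express implicit knowledge, awareness and explicit knowledge. Let $\mathsf{At}(\varphi)$ be the set of atoms in $\varphi$, and let $\mathcal L_\Phi=\{\varphi:\mathsf{At}(\varphi)\subseteq\Phi\}$.

### Spaces and events

A *lattice of spaces* is a family of disjoint nonempty sets $(S_\Phi)_{\Phi\subseteq\mathsf{At}}$ with surjective projections $S_\Phi\to S_\Psi$, written $\omega\mapsto\omega_\Psi$, for $\Psi\subseteq\Phi$. These satisfy $\omega_\Phi=\omega$ for $\omega\in S_\Phi$, and $(\omega_\Psi)_\Theta=\omega_\Theta$ for $\Theta\subseteq\Psi$. Write $\Omega=\bigcup_\Phi S_\Phi$, and write $D_\Psi$ for the projection of a set $D$.

For $D\subseteq S_B$, the set
$$D^\uparrow=\bigcup_{\Phi\supseteq B}\{\omega\in S_\Phi:\omega_B\in D\}$$
is an *event with base $B$*. Its negation is $\neg D^\uparrow=(S_B\setminus D)^\uparrow$. A nonempty event determines its base. An empty event carries its base as a label.

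In the axioms below, $\omega\in S_\Phi$ and $\Psi\subseteq\Phi$ are arbitrary. Each axiom is required for every agent, and we often omit the agent's index.

### FH models and their categories

An *FH model for $\Phi$* consists of:

- a nonempty set $W$ and a valuation $V:\Phi\to2^W$;
- equivalence relations $R_i$ on $W$, with classes $R_i(w)$;
- awareness sets $\mathcal A_i(w)$, each of the form $\mathcal L_A$ with $A\subseteq\Phi$, and constant on $R_i$-classes.

These are the partitional, propositionally determined models of [1]. If $\Phi$ is not mentioned, it is $\mathsf{At}$. Satisfaction $\Vdash$ of formulas in $\mathcal L_\Phi$ has the usual atomic and Boolean clauses, together with
$$
\begin{aligned}
w\Vdash\ell_i\varphi&\iff t\Vdash\varphi\text{ for all }t\in R_i(w),\\
w\Vdash a_i\varphi&\iff\varphi\in\mathcal A_i(w),\\
w\Vdash k_i\varphi&\iff w\Vdash\ell_i\varphi\text{ and }w\Vdash a_i\varphi.
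\end{aligned}
$$

A *category over* an FH model $K$ is a family of FH models $K_\Phi$ for $\Phi\subseteq\mathsf{At}$, with $K_{\mathsf{At}}=K$. Their state sets, made disjoint if necessary, form a lattice of spaces whose projections are bounded morphisms:

- **(B1)** $\omega\in V_\Phi(p)\iff\omega_\Psi\in V_\Psi(p)$, for $p\in\Psi$.
- **(B2)** $\mathcal A_\Psi(\omega_\Psi)=\mathcal A_\Phi(\omega)\cap\mathcal L_\Psi$.
- **(B3)** $R_\Psi(\omega_\Psi)=R_\Phi(\omega)_\Psi$.

The two inclusions in (B3) are the homomorphism and back conditions.

### The two kinds of HMS model

Both kinds have a lattice of spaces, a valuation $v$ assigning an event to each atom, and maps $\Lambda_i:\Omega\to2^\Omega$ satisfying:

- **(L1)** $\omega\in\Lambda(\omega)$, and $t\in\Lambda(\omega)$ implies $\Lambda(t)=\Lambda(\omega)$.
- **(L2)** $\Lambda(\omega_\Psi)=\Lambda(\omega)_\Psi$.

Taking $\Psi=\Phi$ gives $\Lambda(\omega)\subseteq S_\Phi$. Thus $\Lambda$ partitions each space into *cells*.

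An **implicit model** (an implicit knowledge-based HMS model) also has maps $\alpha_i:\Omega\to2^{\mathsf{At}}$. Here we identify the awareness level $S_A$ of [1] with its index $A$. The axioms are:

- **(A0)** $\alpha(\omega)\subseteq\Phi$.
- **(A1)** $\alpha$ is constant on cells.
- **(A2)** If $\Psi\subseteq\alpha(\omega)$, then $\alpha(\omega_\Psi)=\Psi$.
- **(A3)** If $\alpha(\omega)\subseteq\Psi$, then $\alpha(\omega_\Psi)=\alpha(\omega)$.
- **(A4)** $\alpha(\omega_\Psi)\subseteq\alpha(\omega)$.

Its explicit possibility correspondence is defined by
$$\Pi(\omega)=\Lambda(\omega)_{\alpha(\omega)}.\tag{1}$$
By (L2), this agrees with the definition $\Pi(\omega_\Psi)=\Lambda(\omega)_{\alpha(\omega_\Psi)}$ in [1].

A **complemented model** instead takes maps $\Pi_i:\Omega\to2^\Omega\setminus\{\emptyset\}$ as primitive. The axioms are:

- **(P1)** $\Pi(\omega)\subseteq S_A$ for some $A\subseteq\Phi$. This $A$ is unique, and we define $\alpha(\omega)=A$.
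- **(P2)** $\omega\in\Pi(\omega)^\uparrow$, that is, $\omega_{\alpha(\omega)}\in\Pi(\omega)$.
- **(P3)** If $t\in\Pi(\omega)$, then $\Pi(t)=\Pi(\omega)$.
- **(P4)** $\Pi(\omega)^\uparrow\subseteq\Pi(\omega_\Psi)^\uparrow$.
- **(P5)** If $\Psi\subseteq\alpha(\omega)$, then $\Pi(\omega_\Psi)=\Pi(\omega)_\Psi$.
- **(P6)** $\Pi$ is constant on cells.
- **(P7)** If $t\in\Pi(\omega)$, then $\Lambda(t)=\Lambda(\omega)_{\alpha(\omega)}$.

In either kind of model, $\omega\vDash\varphi$ means $\omega\in[\varphi]$, where
$$[\top]=\Omega,\qquad[p]=v(p),\qquad[\neg\varphi]=\neg[\varphi],\qquad[\varphi\wedge\psi]=[\varphi]\cap[\psi],$$
$$
\begin{aligned}
[a_i\varphi]&=\{\omega:\text{the base of }[\varphi]\text{ is a subset of }\alpha_i(\omega)\},\\
[\ell_i\varphi]&=\{\omega:\Lambda_i(\omega)\subseteq[\varphi]\},\\
[k_i\varphi]&=\{\omega:\Pi_i(\omega)\subseteq[\varphi]\}.
\end{aligned}
$$
As usual, an empty result is labelled with the base of the argument, or with the union of the two bases for a conjunction. We will prove that these sets are events, so that the recursion makes sense.

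Let $b(p)$ be the base of $v(p)$, and put $b(\varphi)=\bigcup_{p\in\mathsf{At}(\varphi)}b(p)$. Call $v$ *standard* if $b(p)=\{p\}$ for every $p$. In that case $b(\varphi)=\mathsf{At}(\varphi)$.

### The transformations

For an implicit or complemented model $M$, define $F(M)$ on $W=S_{\mathsf{At}}$ by
$$R_i(w)=\Lambda_i(w),\qquad V(p)=v(p)\cap W,\qquad\mathcal A_i(w)=\{\varphi:b(\varphi)\subseteq\alpha_i(w)\}.$$
For standard valuations, $\mathcal A_i(w)=\mathcal L_{\alpha_i(w)}$, so $F$ is exactly the transform $FH$ or $FH^*$ of [1]. For other valuations the adjustment is necessary (Section 5).

For a category $\mathcal C$, let $T(\mathcal C)$ have the same lattice of spaces. For $\omega\in S_\Phi$, put
$$\Lambda_i(\omega)=R_{\Phi,i}(\omega),\qquad\alpha_i(\omega)=\mathcal A_{\Phi,i}(\omega)\cap\mathsf{At},\qquad v(p)=\bigcup_{\Psi\ni p}V_\Psi(p),$$
labelling $v(p)$ with $\{p\}$ if it is empty. Obtain $H(\mathcal C)$ by replacing each $\alpha_i$ with the $\Pi_i$ given by (1). These are the truncated HMS transform and the HMS transform of [1].

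**Theorem 1 (equivalence).**

**(a)** If $M$ is an implicit or complemented model, then $F(M)$ is an FH model. For every $w\in S_{\mathsf{At}}$ and every $\varphi$,
$$M,w\vDash\varphi\iff F(M),w\Vdash\varphi.$$

**(b)** Every FH model $K$ has a category over it. For every such category $\mathcal C$, $T(\mathcal C)$ is an implicit model and $H(\mathcal C)$ is a complemented model, both with standard valuation. For every state $w$ of $K$, every $\Phi\subseteq\mathsf{At}$ and every $\varphi\in\mathcal L_\Phi$,
$$K,w\Vdash\varphi\iff T(\mathcal C),w_\Phi\vDash\varphi\iff H(\mathcal C),w_\Phi\vDash\varphi\iff K_\Phi,w_\Phi\Vdash\varphi.$$

## 3. Proof of the equivalence

The identity in the first lemma is the semantic form of (B2). Kubono [9] uses the same formula to define awareness in a particular model. The point here is that it holds in every model.

**Lemma 1.** Axioms (A0), (A2) and (A4) imply
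$$\alpha(\omega_\Psi)=\alpha(\omega)\cap\Psi.\tag{2}$$
Conversely, (2) implies (A0), (A2), (A3) and (A4).

*Proof.* Put $C=\alpha(\omega)\cap\Psi$. Then
$$C=\alpha(\omega_C)\subseteq\alpha(\omega_\Psi)\subseteq C.$$
The equality is (A2), the first inclusion is (A4) at $\omega_\Psi$, and the second follows from (A0) and (A4). Conversely, (A0) is the case $\Psi=\Phi$ of (2), and the other three axioms are immediate from (2). ∎

**Lemma 2.** The passages $\alpha\mapsto\Pi$ in (1) and $\Pi\mapsto\alpha$ in (P1) are mutually inverse bijections between implicit and complemented models.

*Proof.* Throughout, put $A=\alpha(\omega)$.

Start with a complemented model. Axioms (A0), (A1) and (A2) follow from (P1), (P6) and (P5), respectively, by reading off the space that contains each possibility set. By (P4), the nonempty set $\Pi(\omega)\subseteq S_A$ lies in an event with base $\alpha(\omega_\Psi)$, which gives (A4). Lemma 1 now gives (A3).

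To see that (1) recovers $\Pi$, we check both inclusions. If $t\in\Pi(\omega)$, then $t\in\Lambda(t)=\Lambda(\omega)_A$ by (P7). If $t\in\Lambda(\omega)$, then $t_A\in\Pi(t)=\Pi(\omega)$ by (P2) and (P6). (This equality is called Coherence in [1].)

Now start with an implicit model. By (1), (2) and (L2),
$$\Pi(\omega_\Psi)=\Lambda(\omega)_{A\cap\Psi}.\tag{3}$$

- The set $\Pi(\omega)=\Lambda(\omega)_A$ lies in $S_A$ and contains $\omega_A$. This gives (P1) and (P2), and shows that (P1) recovers $\alpha$.
- Both $\Lambda$ and $\alpha$ are constant on cells, which gives (P6).
- By (3), $\Pi(\omega_\Psi)$ is the projection of $\Pi(\omega)$ to $S_{A\cap\Psi}$. This gives (P5). It also gives (P4), since projecting $D$ can only enlarge $D^\uparrow$.
- By (L2), $\Pi(\omega)$ is the cell of $\omega_A$, which gives (P7). Each $t$ in this cell has $\Pi(t)=\Pi(\omega_A)=\Pi(\omega)$ by (P6) and (3), which gives (P3). ∎

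Corresponding models have the same $\Lambda_i$, $\alpha_i$, $\Pi_i$ and $v$. They therefore have the same satisfaction clauses and the same transform $F$, and we no longer distinguish them.

**Lemma 3 (truth lemma).** For every such model $M$, $F(M)$ is an FH model. Each $[\varphi]$ is an event with base $b(\varphi)$. For all $w\in S_{\mathsf{At}}$ and $\Phi\subseteq\mathsf{At}$,
$$M,w_\Phi\vDash\varphi\iff b(\varphi)\subseteq\Phi\ \text{ and }\ F(M),w\Vdash\varphi.\tag{$*$}$$

*Proof.* The cells partition $S_{\mathsf{At}}$. The set $\mathcal A_i(w)$ equals $\mathcal L_X$ for $X=\{p:b(p)\subseteq\alpha_i(w)\}$, and it is constant on cells by (A1). So $F(M)$ is an FH model.

We prove the other two assertions together, by induction on $\varphi$. At each step it suffices to prove $(*)$. Indeed, $(*)$ shows that $w_\Phi\in[\varphi]$ exactly when $b(\varphi)\subseteq\Phi$ and $w_{b(\varphi)}\in[\varphi]$. By surjectivity every state has the form $w_\Phi$, so
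$$[\varphi]=([\varphi]\cap S_{b(\varphi)})^\uparrow.$$
If this set is empty, its label is $b(\varphi)$ by the labelling convention and the induction hypothesis.

The cases $\top$ and $\wedge$ of $(*)$ are immediate. For an atom with $v(p)=D^\uparrow$, both sides say that $b(p)\subseteq\Phi$ and $w_{b(p)}\in D$.

In the remaining cases, $\varphi$ is a unary operator applied to a formula $\psi$. Put $B=b(\psi)=b(\varphi)$, and in the modal cases put $A=\alpha_i(w)$.

*Negation.* We have $w_\Phi\in\neg[\psi]$ exactly when $B\subseteq\Phi$ and $w_B\notin[\psi]$. By induction, the second condition says $w\nVdash\psi$.

*Awareness.* By (2), $w_\Phi\vDash a_i\psi$ exactly when $B\subseteq A\cap\Phi$. This says that $B\subseteq\Phi$ and $w\Vdash a_i\psi$.

*Knowledge.* Since $\Lambda_i(w)$ is nonempty, the induction hypothesis gives, for every $\Theta\subseteq\mathsf{At}$,
$$\Lambda_i(w)_\Theta\subseteq[\psi]\iff B\subseteq\Theta\ \text{ and }\ w\Vdash\ell_i\psi.$$
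With $\Theta=\Phi$, this is $(*)$ for $\ell_i\psi$, by (L2). With $\Theta=A\cap\Phi$, it is $(*)$ for $k_i\psi$, by (3) and because $B\subseteq A$ means $w\Vdash a_i\psi$. ∎

*Proof of Theorem 1.* Part (a) is Lemma 3 with $\Phi=\mathsf{At}$.

For the existence claim in (b), we use the copying construction of [6, 3]. For each $\Phi\ne\mathsf{At}$, take a fresh copy $\{w_\Phi:w\in W\}$ of the states of $K$. Copy the relations and the sets $V(p)$ for $p\in\Phi$, and give $w_\Phi$ the awareness sets $\mathcal A_i(w)\cap\mathcal L_\Phi$. The maps $w_\Phi\mapsto w_\Psi$, where $w_{\mathsf{At}}=w$, satisfy (B1)–(B3) by construction.

Now let $\mathcal C$ be any category over $K$, and consider $T(\mathcal C)$.

- Axioms (L1) and (A1) hold because each $K_\Phi$ is an FH model.
- (B1) gives $v(p)=V_{\{p\}}(p)^\uparrow$, so $v$ is a standard valuation.
- (B2) gives (2).
- (B3) is (L2).

So $T(\mathcal C)$ is an implicit model by Lemma 1, and $H(\mathcal C)$ is the corresponding complemented model by Lemma 2. By construction,
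$$F(T(\mathcal C))=F(H(\mathcal C))=K.$$
The first two equivalences in (b) are therefore instances of $(*)$.

For the last equivalence, restrict $\vDash$ to states in $S_\Phi$ and formulas in $\mathcal L_\Phi$. It obeys the clauses that define $\Vdash$ in $K_\Phi$. For $\top$, atoms, $\wedge$ and $\ell_i$, this holds by definition. For $\neg$ and $a_i$, it holds because $[\psi]$ has base $\mathsf{At}(\psi)\subseteq\Phi$. For $k_i$, it holds because $(*)$ gives $[k_i\psi]=[\ell_i\psi]\cap[a_i\psi]$. These clauses determine satisfaction uniquely, so the two relations agree. ∎

## 4. Soundness and completeness

The rules of LPA are modus ponens and necessitation (from $\varphi$ infer $\ell_i\varphi$). Its axioms are:

1. All instances of propositional tautologies, including $\top$.
2. $(\ell_i\varphi\wedge\ell_i(\varphi\to\psi))\to\ell_i\psi$.
3. $\ell_i\varphi\to\varphi$, $\quad\ell_i\varphi\to\ell_i\ell_i\varphi$, $\quad\neg\ell_i\varphi\to\ell_i\neg\ell_i\varphi$.
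4. $k_i\varphi\leftrightarrow(\ell_i\varphi\wedge a_i\varphi)$.
5. $a_i\top$, $\quad a_i(\varphi\wedge\psi)\leftrightarrow(a_i\varphi\wedge a_i\psi)$, and $a_iO\varphi\leftrightarrow a_i\varphi$ for $O\in\{\neg,\ell_j,a_j,k_j\}$.
6. $a_i\varphi\to\ell_ia_i\varphi$, $\quad\neg a_i\varphi\to\ell_i\neg a_i\varphi$.

This is the list in [1], with a misprint in axiom 2 corrected and $a_i\top$ added. Section 5 shows that completeness fails if either change is omitted.

Following [1], a formula $\varphi$ is *valid* in an HMS model if it holds at every state where all its atoms are defined. These are the states of the spaces $S_\Phi$ with $b(\varphi)\subseteq\Phi$. It is valid in a category if it holds throughout each $K_\Phi$ with $\mathsf{At}(\varphi)\subseteq\Phi$.

**Theorem 2.** LPA is sound and complete for each of the following classes: FH models, categories of FH models, implicit models, and complemented models. Moreover, in each class, every consistent set of formulas holds at some state of some member.

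*Proof.* By $(*)$, $M$ and $F(M)$ have the same valid formulas. By Theorem 1(b), so do $K$ and any category over $K$. Theorem 1(b) also transfers satisfiability of a set of formulas from FH models to the other three classes. It therefore suffices to treat FH models.

For soundness, axioms 1–3 and the rules are those of S5, which hold for equivalence relations. Axiom 4 is the clause for $k_i$. Axioms 5 hold because awareness sets have the form $\mathcal L_A$. Axioms 6 hold because awareness sets are constant on classes.

For completeness we use the standard canonical model method (see [5]). Let $\Gamma$ be consistent, and let $W$ be the set of maximal consistent sets. By Zorn's lemma, some member of $W$ contains $\Gamma$. Put
$$V(p)=\{w:p\in w\},\qquad\mathcal A_i(w)=\{\psi:a_i\psi\in w\}.$$
Let $wR_it$ mean that $w$ and $t$ contain the same formulas of the form $\ell_i\chi$. This is an equivalence relation.

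Repeated use of axioms 5 shows that $a_i\psi\in w$ exactly when $a_ip\in w$ for all $p\in\mathsf{At}(\psi)$. So $\mathcal A_i(w)$ has the form $\mathcal L_A$. Axioms 3 and 6 prove $a_i\psi\leftrightarrow\ell_ia_i\psi$, so $\mathcal A_i$ is constant on $R_i$-classes. We thus have an FH model.

We show by induction that $w\Vdash\varphi$ exactly when $\varphi\in w$. The atomic, Boolean and $a_i$ cases are immediate. The $k_i$ case follows from the $\ell_i$ and $a_i$ cases by axiom 4. For the $\ell_i$ case we need
$$\ell_i\psi\in w\iff\psi\in t\text{ for all }t\in R_i(w).$$
If $\ell_i\psi\in w$ and $wR_it$, then $\ell_i\psi\in t$, and hence $\psi\in t$.

Suppose instead that $\ell_i\psi\notin w$. Let $X$ consist of the members of $w$ of the form $\ell_i\chi$ or $\neg\ell_i\chi$. By axioms 3, $\ell_i\xi\in w$ for every $\xi\in X$. If $X\cup\{\neg\psi\}$ were inconsistent, some formula
$$\xi_1\to(\cdots\to(\xi_n\to\psi)),\qquad n\ge0,\quad\xi_1,\dots,\xi_n\in X,$$
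would be provable. Necessitation and axiom 2 would then give $\ell_i\psi\in w$, a contradiction. So $X\cup\{\neg\psi\}$ extends to some $t\in W$, and this $t$ satisfies $wR_it$ and $\psi\notin t$.

Thus $\Gamma$ holds at a state. Taking $\Gamma=\{\neg\varphi\}$ for an unprovable $\varphi$ gives completeness. ∎

The HMS models used for completeness have standard valuations. So Theorem 2 holds whether or not standard valuations are required in the definition of these models.

## 5. Why the three corrections are needed

**Valuations.** The definition in [1] allows $v(p)$ to be any event, while its transforms set $\mathcal A_i(w)=\mathcal L_{\alpha_i(w)}$. Take $\mathsf{At}=\{p\}$, two one-point spaces, $\alpha_i\equiv\emptyset$ and $v(p)=\Omega$. Then $a_ip$ is true at the top state, because $v(p)$ has base $\emptyset$. But $p\notin\mathcal L_\emptyset$, so $a_ip$ is false in the transform.

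Propositions 11 and 13 of [1] thus tacitly assume standard valuations, as is done explicitly in [6]. Theorem 1(a) contains those propositions under that assumption, and extends them to all valuations.

**Awareness of $\top$.** The formula $a_i\top$ is valid in all four classes, since $\top$ contains no atoms. It does not follow from the other axioms. Take a one-point reflexive Kripke model and make every awareness set empty. This structure validates all the other axioms and respects both rules, but it falsifies $a_i\top$.

**Distribution.** In [1], axiom 2 is printed as $(\ell_i\varphi\wedge(\ell_i\varphi\to\ell_i\psi))\to\ell_i\psi$, which is a propositional tautology. With this version the system is incomplete, even after $a_i\top$ is added.

To see this, evaluate the Boolean connectives classically and declare all atoms and all formulas $a_i\varphi$ true. Declare $\ell_i\varphi$ and $k_i\varphi$ true exactly when $\varphi$ is true and is not an atom. Every axiom of that system is then true, and modus ponens preserves truth. Necessitation applied to a true theorem also gives a true formula, since by soundness no atom is a theorem. So every theorem is true. But the valid formula $\ell_i\neg\neg p\to\ell_ip$ is false.
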